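# A short proof of cutoff for polymer pinning dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** S. Yang proved that the heat-bath dynamics of a polymer of length $L$ above a wall has cutoff at time $\pi^{-2}L^2\log L$. His result holds from the worst initial path when the pinning parameter satisfies $\lambda\le 1$, and from the worse of the two extremal paths when $1<\lambda<2$. We give a short proof based on convexity. At time $\pi^{-2}L^2\log L$ the path has height $O(\sqrt L)$. The paths of that height correspond to the cells of a convex cone, and the Prékopa–Leindler inequality implies that a further time $O(L^2)$ suffices to mix. The proof also gives more: worst-case cutoff for every $\lambda\in[0,2)$, with window $O(L^2)$.

## 1. Introduction

### The model

Let $L=2n$. Let $\Omega$ be the set of paths $\xi=(\xi_0,\dots,\xi_L)$ with $\xi_0=\xi_L=0$, $\xi_x\ge0$ and $|\xi_x-\xi_{x-1}|=1$. For $\lambda\ge 0$ put
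$$
N(\xi)=\#\{0<x<L:\xi_x=0\},\qquad \mu(\xi)=\mu_L^\lambda(\xi)=\frac{\lambda^{N(\xi)}}{Z_L(\lambda)},
$$
where $Z_L(\lambda)$ is the normalizing constant.

In the heat-bath dynamics $(X_t)$, each site $0<x<L$ is updated at rate one, as follows.

- If $\xi_{x-1}=\xi_{x+1}=k\ge2$, the new value of $\xi_x$ is $k-1$ or $k+1$, each with probability $1/2$.
- If $\xi_{x-1}=\xi_{x+1}=1$, it is $0$ with probability $\lambda/(1+\lambda)$, and $2$ otherwise.
- In all other cases nothing changes.

The chain is reversible for $\mu$, and its total jump rate is at most $L$. Paths are ordered pointwise. The highest and lowest paths are denoted by $\wedge$ and $\vee$.

Let $d^\xi(t)$ be the total variation distance between $\mu$ and the law of $X_t$ started from $\xi$. It is nonincreasing in $t$. Put
$$
t^\xi_{\rm mix}(\varepsilon)=\inf\{t\ge 0:d^\xi(t)\le\varepsilon\},\qquad t_{\rm mix}(\varepsilon)=\max_{\xi\in\Omega} t^\xi_{\rm mix}(\varepsilon).
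$$

### Previous results

Caputo, Martinelli and Toninelli [2] showed that for $\lambda<2$ the mixing time lies between $\frac12-o(1)$ and $6+o(1)$ times $\pi^{-2}L^2\log L$. Yang [14, Theorems 1.1 and 1.3] found the sharp constant. He proved that, for every $\varepsilon\in(0,1)$,
$$
t_{\rm mix}(\varepsilon)\sim\pi^{-2}L^2\log L\qquad\text{if }0\le\lambda\le1, \tag{A}
$$
$$
\max\{t^\wedge_{\rm mix}(\varepsilon),t^\vee_{\rm mix}(\varepsilon)\}\sim\pi^{-2}L^2\log L\qquad\text{if }1<\lambda<2. \tag{B}
$$
His lower bound has error $O(L^2)$, and his upper bounds have error $o(L^2\log L)$. He expected the restriction to extremal paths in (B) to be only technical.

I know of no other proof of (A) or (B). Without wall or pinning, the chain is the exclusion process, for which cutoff is due to Lacoin [7]. The recent short proof for exclusion processes by Hermon, Kozma and Salez [3] uses the action of the symmetric group on configurations, which the wall destroys.

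### What is new

**Theorem.** *Let $\lambda\in[0,2)$ and $\varepsilon\in(0,1)$. There is $C=C(\lambda,\varepsilon)$ such that, for all large even $L$,*
$$
\frac{L^2\log L}{\pi^2}-CL^2\ \le\ t^\wedge_{\rm mix}(\varepsilon)\ \le\ t_{\rm mix}(\varepsilon)\ \le\ \frac{L^2\log L}{\pi^2}+CL^2 .
$$

This contains (A) and (B). It also removes the restriction on the initial path in (B), and bounds the cutoff window by $O(L^2)$. The critical case $\lambda=2$ is not treated here or in [14].

The main contribution is the proof of the upper bound. The proof of (A) in [14] follows the area between two coupled paths through a cascade of stopping times until the paths coalesce. It needs the supermartingale estimates of Labbé and Lacoin [6], lower bounds on the number of flippable corners, and Lacoin's cutoff theorem [7]. The proof of (B) also needs the censoring inequality of Peres and Winkler [10] and the mixing bounds of [2].

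None of these is used here, and no coalescence time is estimated. The upper bound in (A) takes three steps.

1. From time $\pi^{-2}L^2\log L$ on, the path typically has height $h=O(\sqrt L)$ (Section 3).
2. Among paths of height at most $h$, a set $A$ has boundary at least of order $h^{-1}\mu(A)\log(1/\mu(A))$ (Section 4).
3. Such an inequality gives mixing after a further time $O(h^2L)=O(L^2)$ (Section 5).

The range $1<\lambda<2$ needs one more estimate, on the mean number of contacts (Section 6).

Apart from the ballot formula and basic martingale theory, the only result we quote is the following classical form of the Prékopa–Leindler inequality [11]. Let $K\subset\mathbb R^L$ be open and convex, let $V:\mathbb R^L\to\mathbb R$ be convex, and let $m$ be a finite measure with density proportional to $e^{-V}\mathbf 1_K$. Then for nonempty open sets $E,B$ and $0<\theta<1$,
$$
m\big((1-\theta)E+\theta B\big)\ge m(E)^{1-\theta}m(B)^\theta. \tag{PL}
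$$

### Sources of the ideas

The lower bound is Wilson's method [13] as adapted in [2, 14], and is included for completeness. The cone in Section 4 is a weighted version of Stanley's order polytope [12]. Karzanov and Khachiyan [5] used the isoperimetry of that polytope to bound conductance. Differentiating (PL) to obtain an isoperimetric inequality is a classical device; see Bobkov [1].

Lemma 4 is a variant of the average conductance bound of Lovász and Kannan [8]; see also [4, 9]. Our variant only requires the chain to be in a good set with high probability at each fixed time. Monotone densities are used in [2, 7, 10], and the comparison of the two wall terms in Lemma 5 follows an idea of [2].

## 2. Three elementary facts

We assume $0<\lambda<2$. The case $\lambda=0$ is reduced to $\lambda=1$ at the end of Section 5. Throughout, $L$ is large. Constants $C$ depend only on $\lambda$ and may change from line to line. Put
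$$
\bar x=\min(x,L-x),\qquad \kappa=1-\cos\frac\pi L\sim\frac{\pi^2}{2L^2},\qquad t_*=\frac{\log L}{2\kappa}=\frac{L^2\log L}{\pi^2}+O(\log L).
$$
We write $\mathcal L$ for the generator and $P_t$ for the semigroup.

**Monotonicity.** The law of an updated height is stochastically increasing in the two neighbouring heights and decreasing in $\lambda$. Using the same clocks and the same uniform variables for all chains therefore gives
$$
X_t^{\xi,\lambda}\le X_t^{\xi',\lambda'}\qquad\text{whenever }\xi\le\xi'\text{ and }\lambda\ge\lambda'. \tag{1}
$$
In particular, $P_t$ preserves increasing functions and decreasing functions. By reversibility, the law of $X^\xi_t$ has density $f_t=P_t(\mathbf 1_{\xi}/\mu(\xi))$ with respect to $\mu$. Hence
$$
f_t\text{ is increasing if }\xi=\wedge,\text{ and decreasing if }\xi=\vee. \tag{2}
$$

**Drift.** The update rule gives
$$
\mathcal L\xi_x=\tfrac12(\xi_{x-1}+\xi_{x+1})-\xi_x+r_x,\qquad
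r_x=\mathbf 1_{\{\xi_{x-1}=\xi_{x+1}=0\}}+\frac{1-\lambda}{1+\lambda}\mathbf 1_{\{\xi_{x-1}=\xi_{x+1}=1\}}. \tag{3}
$$
Note that $|r_x|\le b_x$, where $b_x=\mathbf 1_{\{\xi_{x-1}\le1,\ \xi_{x+1}\le1\}}$ is a decreasing function of the path.

**Contacts at equilibrium.** By the ballot formula, exactly $\frac{k}{L-k}\binom{L-k}{n}$ paths have $N=k-1$, for $1\le k\le n$. This number is at most $Ck2^{L-k}L^{-3/2}$, and for $k=1$ it is of order $2^LL^{-3/2}$. Since $\sum_k k(\lambda/2)^k<\infty$,
$$
C^{-1}2^LL^{-3/2}\le Z_L(\lambda)\le C\,2^LL^{-3/2}. \tag{4}
$$
So for even $0<x<L$ we have $\mu(\xi_x=0)=\lambda Z_xZ_{L-x}/Z_L\le C\bar x^{-3/2}$, and also $\mu(b_x)=(1+1/\lambda)\,\mu(\xi_x=0)$. For odd $x$, $b_x=1$ forces both neighbouring heights to be zero. Therefore
$$
\mu(b_x)\le C\bar x^{-3/2}\qquad(0<x<L). \tag{5}
$$

## 3. The height of the path, and the lower bound

Let $\Phi(\xi)=\sum_{x=1}^{L-1}\xi_x\sin(\pi x/L)$. Note that $\Phi(\wedge)$ is of order $L^2$.

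**Lemma 1.** *For all $t\ge0$,*
$$
\mathbb E\,\big|\Phi(X_t^\wedge)-e^{-\kappa t}\Phi(\wedge)\big|\le CL^{3/2}.
$$
*In particular, letting $t\to\infty$, we have $\mu(\Phi)\le CL^{3/2}$.*

*Proof.* Summation by parts in (3) gives $\mathcal L\Phi=-\kappa\Phi+\Psi$, where $\Psi=\sum_x r_x\sin(\pi x/L)$. The chain $X^\wedge$ lies above a stationary copy, so by (5),
$$
\mathbb E|\Psi(X_s^\wedge)|\le\sum_{x=1}^{L-1}\frac{\pi\bar x}{L}\,\mu(b_x)\le CL^{-1/2}.
$$
By Dynkin's formula,
$$
M_t=e^{\kappa t}\Phi(X^\wedge_t)-\Phi(\wedge)-\int_0^te^{\kappa s}\Psi(X^\wedge_s)\,ds
$$
is a martingale. Jumps occur at rate at most $L$ and change $\Phi$ by at most $2$. Hence
$$
\mathbb EM_t^2\le4L\int_0^te^{2\kappa s}ds\le 2Le^{2\kappa t}/\kappa .
$$
The expectation in the lemma is therefore at most $\sqrt{2L/\kappa}+CL^{-1/2}/\kappa\le CL^{3/2}$. ∎

**Proof of the lower bound.** Fix $s>0$ and let $t=t_*-s/\kappa$. Then $w:=e^{-\kappa t}\Phi(\wedge)\ge C^{-1}e^sL^{3/2}$. By Lemma 1 and Markov's inequality, both $\mathbb P(\Phi(X_t^\wedge)\le w/2)$ and $\mu(\Phi>w/2)$ are at most $Ce^{-s}$. So $d^\wedge(t)\ge1-Ce^{-s}$, which exceeds $\varepsilon$ when $s$ is a large enough constant. ∎

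For an integer $h\ge1$, let $G_h=\{\xi\in\Omega:\max_x\xi_x\le h\}$.

**Lemma 2.** *For every initial path and all $t\ge t_*$,*
$$
\mathbb P(X_t\notin G_h)\le C\sqrt L/h.
$$
*In particular, $\mu(G_h^c)\le C\sqrt L/h$.*

*Proof.* By (1) we may assume that $\lambda\le1$ and $X_0=\wedge$. Let $\nu$ be the law of $X_t$. Then $\nu(\xi)=f_t(\xi)\mu(\xi)$ is increasing in $\xi$, since both factors are.

Write $\sigma_x=\xi_x-\xi_{x-1}$ and $\mathcal F_x$ for the $\sigma$-field generated by $\xi_0,\dots,\xi_x$. Let $y>x+1$. Exchanging a down-step at position $x+1$ with an up-step at position $y$ is an injective operation that raises the path and fixes $\xi_0,\dots,\xi_x$. Hence $\nu(\sigma_{x+1}\mid\mathcal F_x)\ge\nu(\sigma_y\mid\mathcal F_x)$. Averaging over $y=x+1,\dots,L$ gives
$$
\nu(\sigma_{x+1}\mid\mathcal F_x)\ge-\frac{\xi_x}{L-x}.
$$
Thus $\big(\xi_x/(L-x)\big)_{0\le x<L}$ is a nonnegative submartingale under $\nu$.

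Since $t\ge t_*$, Lemma 1 gives $\nu(\Phi)\le CL^{3/2}$. So some $y\in[L/2,3L/4]$ has $\nu(\xi_y)\le C\sqrt L$. By Doob's inequality,
$$
\nu\Big(\max_{x\le L/2}\xi_x>h\Big)\le\nu\Big(\max_{x\le y}\frac{\xi_x}{L-x}>\frac hL\Big)\le\frac Lh\cdot\frac{\nu(\xi_y)}{L-y}\le\frac{C\sqrt L}{h}.
$$
The same bound holds for $x\ge L/2$ by symmetry. ∎

## 4. Isoperimetry below height $h$

Write $\xi\sim\eta$ if the two paths differ at exactly one site. Let $Q(\xi,\eta)=Q(\eta,\xi)$ be $\mu(\xi)$ times the jump rate from $\xi$ to $\eta$. For $A\subset\Omega$ put
$$
Q(\partial A)=\sum_{\xi\in A,\ \eta\notin A}Q(\xi,\eta).
$$

**Lemma 3.** *Let $0<\lambda\le1$ and $0<\varepsilon<1$. There is $R=R(\lambda,\varepsilon)$ such that for every integer $h\ge R\sqrt L$ and every $A\subset\Omega$ with $0<\mu(A)\le e^{-\varepsilon}$,*
$$
\mu(A\cap G_h)\log\frac1{\mu(A)}\le\frac{24h}{\lambda^2}\,Q(\partial A).
$$

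*Proof.* We may assume that $A\cap G_h$ is nonempty.

*Step 1: paths as cells of a convex cone.* Let a path $\xi$ take its $L$ steps at real times $\tau_1<\dots<\tau_L$, with $\tau_1>\tau_0=0$. The *gap* $g_x=\tau_{x+1}-\tau_x$, for $0\le x<L$, is the time spent at height $\xi_x$. Let $u_i$ be the time of the $i$th up-step and $v_i$ the time of the $i$th down-step. As the gaps range over $(0,\infty)^L$, the point $z=(u_1,\dots,u_n,v_1,\dots,v_n)$ ranges over an open cell $K_\xi\subset\mathbb R^L$. The map from the gaps to $z$ is linear with determinant $\pm1$.

The cells $K_\xi$ with $\xi\in G_h$ are disjoint. Their union is the set of points with distinct coordinates in the open convex cone
$$
K=\big\{0<u_1<\dots<u_n,\quad v_1<\dots<v_n,\quad u_i<v_i\ \ (i\le n),\quad v_i<u_{i+h}\ \ (i\le n-h)\big\}.
$$
Indeed, the last two families of inequalities say that the path stays at least $0$ and at most $h$.

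Let $m$ be the measure with density $Z_L(\lambda)^{-1}e^{-V}\mathbf 1_K$, where
$$
V(z)=v_n+\Big(\frac1\lambda-1\Big)\sum_{i=1}^{n-1}(u_{i+1}-v_i)_+ .
$$
The function $V$ is convex because $\lambda\le 1$. On $K_\xi$ we have $v_n=\sum_x g_x$, while $(u_{i+1}-v_i)_+$ equals $g_{2i}$ if $\xi_{2i}=0$ and vanishes otherwise. Integrating over the gaps gives
$$
m(K_\xi)=\mu(\xi)\qquad(\xi\in G_h).
$$
Moreover, conditionally on the cell, the gaps are independent exponential variables with rates $1$ or $1/\lambda$.

*Step 2: a set of almost full measure.* Let
$$
B=\{z\in K:\ |u_i-v_j|<6h\text{ whenever }0<i-j<h\}.
$$
Let $\xi\in G_h$ and $0<i-j<h$. If the $i$th up-step of $\xi$ is step number $x$ and its $j$th down-step is step number $y$, then $x=2i-\xi_x$ and $y=2j+\xi_y$. So $|x-y|\le2h$, and $|u_i-v_j|$ is a sum of at most $2h$ consecutive gaps.

In each cell, $e^{g_x/2}$ has conditional mean at most $2$. So a sum of at most $2h$ gaps is at least $6h$ with conditional probability at most $2^{2h}e^{-3h}\le e^{-h}$. It suffices to consider the longest such sum from each of the $L$ starting points. By a union bound and Lemma 2, if $R$ is large enough then
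$$
m(B)\ge\mu(G_h)-Le^{-h}\ge e^{-\varepsilon/2}. \tag{6}
$$

*Step 3: move $A$ slightly towards $B$.* Put
$$
E=\bigcup_{\xi\in A\cap G_h}K_\xi,\qquad E_\theta=(1-\theta)E+\theta B\subset K .
$$
We will let $\theta\downarrow0$ with $L$ and $h$ fixed. Call a gap *short* if it is less than $6h\theta$.

Almost every $z\in E_\theta\setminus E$ lies in a cell $K_\eta$ with $\eta\in G_h\setminus A$. Write $z=(1-\theta)z'+\theta z''$, where $z'\in K_\xi$, $\xi\in A\cap G_h$ and $z''\in B$. Since $\xi\ne\eta$, at least one linear form $\ell=u_i-v_j$ has opposite signs at $z$ and $z'$. Every such form has $0<i-j<h$, because the others have constant sign on $K$. It therefore satisfies
$$
|\ell(z)|\le\theta|\ell(z'')|<6h\theta .
$$
So all gaps of $z$ between the times $u_i$ and $v_j$ are short.

Points with two or more short gaps have $m$-measure $O(\theta^2)$. If $z$ has exactly one short gap $g_x$, then steps $x$ and $x+1$ of $\eta$ are the only pair whose order differs in $z'$. In that case $\xi$ is obtained from $\eta$ by flipping the corner at $x$. A given gap is short with conditional probability at most $6h\theta/\lambda$, and every allowed flip has rate at least $\lambda/2$. Therefore
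$$
m(E_\theta)-m(E)\le\frac{6h\theta}\lambda\sum_{\substack{\xi\in A,\ \eta\notin A\\ \xi\sim\eta}}\mu(\eta)+O(\theta^2)\le\frac{12h\theta}{\lambda^2}\,Q(\partial A)+O(\theta^2).
$$

On the other hand, (PL) gives $m(E_\theta)\ge m(E)\,\big(m(B)/m(E)\big)^\theta$. Comparing the first-order terms in $\theta$, we obtain
$$
m(E)\log\frac{m(B)}{m(E)}\le\frac{12h}{\lambda^2}\,Q(\partial A).
$$
Finally, $m(E)=\mu(A\cap G_h)\le\mu(A)\le e^{-\varepsilon}$. So by (6),
$$
\log\frac{m(B)}{m(E)}\ge\log\frac1{\mu(A)}-\frac\varepsilon2\ge\frac12\log\frac1{\mu(A)},
$$
and the lemma follows. ∎

## 5. From isoperimetry to mixing

The next lemma uses only reversibility and the bound $L$ on the total jump rate.

**Lemma 4.** *Let $0<\varepsilon<1$, $\Gamma>0$ and $G\subset\Omega$. Suppose that*

*(i) $\mathbb P(X_t\notin G)\le\varepsilon$ for every initial path and all $t\ge t_*$;*

*(ii) $\mu(A\cap G)\log\frac1{\mu(A)}\le\Gamma\,Q(\partial A)$ whenever $0<\mu(A)\le e^{-\varepsilon}$.*

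*Then $d^\xi(t_*+\varepsilon^{-3}\Gamma^2L)\le4\varepsilon$ for every $\xi$.*

*Proof.* Put $a=e^\varepsilon$ and $T=\varepsilon^{-3}\Gamma^2L$. Let $\varphi$ be the convex $C^1$ function on $[0,\infty)$ that vanishes on $[0,a]$ and satisfies
$$
\varphi'(s)=\frac1\varepsilon-\frac1{\log s},\qquad\varphi''(s)=\frac1{s\log^2s}\qquad(s>a).
$$
Then $0\le\varphi(s)\le s/\varepsilon$. Let $f_t$ be the density of the law of $X_t$. Unlike the entropy, $\mu(\varphi(f_t))$ is at most $1/\varepsilon$ whatever the initial path.

Since $\partial_tf_t=\mathcal Lf_t$,
$$
D_t:=-\frac d{dt}\mu(\varphi(f_t))=\sum_{f_t(\xi)>f_t(\eta)}Q(\xi,\eta)\,\big[f_t(\xi)-f_t(\eta)\big]\big[\varphi'(f_t(\xi))-\varphi'(f_t(\eta))\big]\ge0 .
$$
As $\int_0^\infty D_t\,dt\le1/\varepsilon$, some $t\in[t_*,t_*+T]$ has $D_t\le1/(\varepsilon T)$. Fix this $t$ and write $f=f_t$.

By Markov's inequality, the level set $A_s=\{f>s\}$ has $\mu(A_s)\le1/s$. So for $s\ge a$, assumption (ii) gives $\mu(A_s\cap G)\le\Gamma Q(\partial A_s)/\log s$. We integrate over $s$ and apply the Cauchy–Schwarz inequality, first to each integral and then to the sum:
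$$
\begin{aligned}
\mu\big((f-a)_+\mathbf 1_G\big)&\le\Gamma\int_a^\infty\frac{Q(\partial A_s)}{\log s}\,ds\\
&=\Gamma\sum_{f(\xi)>f(\eta)}Q(\xi,\eta)\int_{f(\eta)}^{f(\xi)}\sqrt{s\,\varphi''(s)}\,ds\\
&\le\Gamma\sum_{f(\xi)>f(\eta)}Q(\xi,\eta)\sqrt{f(\xi)}\,\sqrt{\big[f(\xi)-f(\eta)\big]\big[\varphi'(f(\xi))-\varphi'(f(\eta))\big]}\\
&\le\Gamma\sqrt{L\,D_t}\ \le\ \varepsilon .
\end{aligned}
$$
The last line uses $\sum_{\xi,\eta}Q(\xi,\eta)f(\xi)\le L\,\mu(f)=L$.

The total variation distance at time $t$ is therefore
$$
\mu\big((f-1)_+\big)\le\mu\big((f-a)_+\mathbf 1_G\big)+(a-1)+\mu(f\mathbf 1_{G^c})\le\varepsilon+2\varepsilon+\varepsilon,
$$
where the last term is bounded by (i). The distance at time $t_*+T$ is no larger. ∎

**Proof of the upper bound for $0<\lambda\le1$.** Take $G=G_h$ with $h=\lceil R\sqrt L\rceil$, where $R=R(\lambda,\varepsilon)$ is large. Lemma 2 gives (i), and Lemma 3 gives (ii) with $\Gamma=24h/\lambda^2$. By Lemma 4, the distance from every initial path is at most $4\varepsilon$ at time $t_*+C(\lambda,\varepsilon)L^2$. Replace $\varepsilon$ by $\varepsilon/4$. ∎

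**Proof of the Theorem for $\lambda=0$.** On $\{N=0\}$, deleting the first and last steps and lowering the path by one turns the chain into the chain with parameters $(L-2,1)$. This map sends the highest path to the highest path, so the lower bound follows from the case $\lambda=1$.

From an arbitrary initial path, no contact is ever created and each contact disappears at rate one. So $\mathbb P(N(X_{2\log L})>0)\le1/L$. For $L\ge 2/\varepsilon$, the $\varepsilon$-mixing time is thus at most $2\log L$ plus the $(\varepsilon/2)$-mixing time for the parameters $(L-2,1)$. ∎

This completes the proof of the Theorem for $0\le\lambda\le1$, and in particular of (A).

## 6. The range $1<\lambda<2$

The function $V$ is no longer convex. We show instead that the path has $O(1)$ contacts, so that we can compare $\mu$ with the uniform measure.

**Lemma 5.** *Let $1<\lambda<2$. For every initial path and all $t\ge t_*$, we have $\mathbb EN(X_t)\le C$. In particular, $\mu(N)\le C$.*

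*Proof.* We first note that pinning lowers the path. If $I\subset J$ are sets of even sites, then
$$
\mu(\,\cdot\mid\xi=0\text{ on }J)\ \text{ is stochastically below }\ \mu(\,\cdot\mid\xi=0\text{ on }I). \tag{7}
$$
To see this, run two coupled chains from $\vee$, suppressing updates in $J$ for the first and in $I$ for the second. The first stays below the second. Now let $t\to\infty$.

For even $k\ge 2$, let $\rho_k=\mu_k^\lambda(\xi_2=0)$. Pinning $\mu^\lambda_{k+2}$ at site $k$ and using (7) gives $\rho_{k+2}\le\rho_k$. For $k\ge4$ we have $\rho_k=\lambda Z_{k-2}/Z_k$, and $Z_k^{1/k}\to2$ by (4). So $\rho_k$ decreases to $\lambda/4$.

By (1) we may assume $X_0=\vee$. The law $\nu_t=f_t\mu$ then has a decreasing density, by (2). Fix an even site $0<x<L$ and put $p_x=\nu_t(\xi_x=0)$.

Raising $\xi_x$ from $0$ to $2$ multiplies the $\nu_t$-probability of a path by at most $1/\lambda$. So $\nu_t(\xi_{x-1}=\xi_{x+1}=1)\le(1+1/\lambda)p_x$, and hence
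$$
\nu_t(r_x)\ge-\frac{\lambda-1}\lambda\,p_x .
$$
Next, by (7),
$$
\begin{aligned}
\nu_t(r_{x+1})&=\mu(\xi_x=\xi_{x+2}=0)\ \mu(f_t\mid\xi_x=\xi_{x+2}=0)\\
&\ge\mu(\xi_x=\xi_{x+2}=0)\ \mu(f_t\mid\xi_x=0)=\rho_{L-x}\,p_x\ge\frac\lambda4\,p_x .
\end{aligned}
$$
Adding the two bounds gives $\nu_t(r_x+r_{x+1})\ge\gamma p_x$, where
$$
\gamma=\frac\lambda4-\frac{\lambda-1}\lambda=\frac{(2-\lambda)^2}{4\lambda}>0 .
$$

Let $S(\xi)=\sum_x\xi_x\in[0,L^2]$. Summing (3) over $x$ gives $\mathcal LS=-1+\sum_xr_x$. Since $r_1\ge0$,
$$
\frac d{dt}\nu_t(S)\ge-1+\gamma\,\nu_t(N).
$$
The function $P_tN$ is decreasing, so $\nu_{t+s}(N)=\nu_s(P_tN)\le P_tN(\vee)=\nu_t(N)$. Integrating the last display over $[0,t]$ therefore gives $\gamma\,\nu_t(N)\le1+L^2/t$. This is bounded for $t\ge t_*$. ∎

**Proof of the upper bound for $1<\lambda<2$.** By Lemma 5, choose $M=M(\lambda,\varepsilon)$ such that $\{N>M\}$ has probability at most $\varepsilon/4$, both under $\mu$ and for $X_t$ from any initial path at any time $t\ge t_*$.

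Let $\mu^1$ and $Q^1$ refer to the chain with parameter $1$. By (4), there is $C_0=C_0(\lambda)$ with $1\le Z_L(\lambda)/Z_L(1)\le C_0$. Also, every allowed flip has rate at least $1/3$. Hence
$$
\mu^1\le C_0\,\mu,\qquad Q^1\le2C_0\,Q,\qquad \mu\le\lambda^M\mu^1\ \text{ on }\{N\le M\}. \tag{8}
$$

Put $\delta=\lambda^{-M}\varepsilon/4$ and $h=\lceil R\sqrt L\rceil$. Choose $R=R(\lambda,\varepsilon)$ so large that Lemma 3 applies to $\mu^1$ with $\delta$ in place of $\varepsilon$, and that the bound in Lemma 2 is at most $\varepsilon/2$. Then
$$
G=G_h\cap\{N\le M\}
$$
satisfies (i) of Lemma 4.

To check (ii), let $0<\mu(A)\le e^{-\varepsilon}$. Then $\mu(A^c)\ge\varepsilon/2$, so $\mu(A^c\cap\{N\le M\})\ge\varepsilon/4$. By (8), $\mu^1(A)\le1-\delta\le e^{-\delta}$. Consequently
$$
\log\frac1{\mu(A)}\le\log C_0+\log\frac1{\mu^1(A)}\le C_1\log\frac1{\mu^1(A)},\qquad C_1=1+\frac{\log C_0}\delta .
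$$
Now (8) and Lemma 3 give
$$
\mu(A\cap G)\log\frac1{\mu(A)}\le C_1\lambda^M\,\mu^1(A\cap G_h)\log\frac1{\mu^1(A)}\le48\,C_0C_1\lambda^M\,h\,Q(\partial A).
$$
So (ii) holds with $\Gamma\le C(\lambda,\varepsilon)\sqrt L$. By Lemma 4, the distance from every initial path is at most $4\varepsilon$ at time $t_*+C(\lambda,\varepsilon)L^2$. Replacing $\varepsilon$ by $\varepsilon/4$ completes the proof of the Theorem. ∎
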